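\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A^2}
\newcommand{\ii}{\mathrm i}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\hM}{\widehat M}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

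\title[Folds of the period map]
{Folds of the Period Map and Stability Conditions on the Local Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Bridgeland's 2006 conjecture identifying the normalized quiver stability conditions on the local projective plane with a dense open part of the Frobenius manifold of $\PP^2$, taken modulo scaling.
We continue the periods of the second structure equation to a point where one component of the unit vanishes, and show that the period map has a fold there.
The conjecture fails for every normalization of the periods.
With the normalization given by mirror symmetry, the inverse of the period map has a square-root branch point inside the chamber of the McKay quiver.
Finally, we show that the identification cannot be restored by changing the category, or by using other twisted periods or exponential periods.
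\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that the central charges of stability conditions are periods.
The stability conditions on a triangulated category form a complex manifold, on which the central charge gives local coordinates \cite{Br07}.
A Frobenius manifold has distinguished local coordinates of its own, the twisted periods, which come from its second structure equation \cite{Du96,Du04}.
When the monodromy of these periods matches the action of spherical twists on the Grothendieck group, one expects the two manifolds to agree globally; see \cite{Br09,Ta}.

This expectation has been confirmed in several cases.
Bridgeland treated Kleinian singularities \cite{BrK}.
Bridgeland, Qiu and Sutherland treated the Calabi--Yau categories of the $A_2$ quiver \cite{BQS}, and Ikeda those of the $A_n$ quivers \cite{Ik}.
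Haiden, Katzarkov and Kontsevich obtained a description by exponential integrals for quivers of type $A$ and affine type $A$ \cite{HKK}.
In all these examples the Frobenius potential is an entire function.

The projective plane is the basic example whose potential is an infinite series.
Let $Y$ be the total space of its canonical bundle.
In \cite{Br06}, Bridgeland constructed a connected open set $\Stab^0(Y)$ of stability conditions, whose hearts are categories of quiver representations.
On the subset $\Stab^0_n(Y)$ where a point has central charge $\ii$, the central charge is a local biholomorphism
\begin{equation}
    Z\colon\Stab^0_n(Y)\longrightarrow
    \Aff=\{(z_0,z_1,z_2)\in\C^3: z_0+z_1+z_2=\ii\}.
\end{equation}
On the other side, let $\cT$ be the universal cover of the space of triples of distinct nonzero complex numbers, modulo rescaling.
The quantum cohomology of $\PP^2$ continues to a dense open subset $\cM\subset\cT$.
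Its homogeneous twisted periods define a local biholomorphism $W\colon\cM\to\Aff$.
In this notation, the conjecture of \cite[Section~1]{Br06} reads as follows.

\begin{conjecture}[Bridgeland]\label{conj}
There is a holomorphic map $F\colon\Stab^0_n(Y)\to\cM$ with $W\circ F=Z$, and $F$ is an isomorphism onto a dense open subset.
\end{conjecture}

Bridgeland matched the monodromy on the two sides and verified the analogous statement for $\PP^1$.
He also observed that, on the small quantum locus, $W$ solves the Picard--Fuchs equation of the mirror of $Y$.
Bayer and Macr\`\i{} described the ambient connected component of the stability manifold and lifted the Picard--Fuchs solutions to it \cite{BM}.
This evidence concerns a curve in the surface $\cM$.
Away from that curve, the coefficients of the period equation involve a Painlev\'e~VI transcendent.
Milanov inverted a period map of a different degree as a power series transverse to the curve \cite{Mi}.
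We know of no earlier result that decides the conjecture.

In this article we show that Conjecture~\ref{conj} is false.

Related periods appear in the work of Xiong and Zhou \cite{XZ}, who build a spectral curve from the second structure equation at a fixed semisimple point.
They attach a normalized local period to each canonical value $u_j$.
Its scalar primitive has slope $h_j$, the $j$th component of the unit in the normalized canonical frame.
For projective spaces they compute these slopes from a hypergeometric solution.
The equation itself involves only multiplication by the Euler field and the grading operator, so it still makes sense when a slope vanishes.
We let the semisimple point move, and follow one local period until its slope is zero.
Since $\partial p/\partial u_j$ is divisible by $h_j$ for every period $p$, all period maps ramify there.

The point at which this happens is known in enumerative geometry.
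It is the singularity of the potential found by Di Francesco and Itzykson \cite{DI} and established by Zinger \cite{Zi} and by Tian and Wei \cite{TW}; see \cite{GTX} for its role in higher genus.
Guzzetti recognized it as a singularity of the change between canonical and flat coordinates \cite{Gu}.
We reprove the facts about it that we need.
Our contribution is to locate the resulting branch curve of the period map relative to the chambers of stability conditions.

\medskip
\noindent\textit{Main results.}
We allow more maps than Conjecture~\ref{conj} does.
A \emph{comparison map} on an open subset of $\Stab^0_n(Y)$ is a holomorphic map $F$ to $\cT$ such that $W\circ F=Z$ on $F^{-1}(\cM)$.
It need not be injective, and it may leave $\cM$.
The first result is proved as Theorem~\ref{thm:dense}.

\begin{theorem}\label{thm:A}
There is a nonempty open subset of $\cM$ which is disjoint from the image of every comparison map on $\Stab^0_n(Y)$.
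The same holds after composing $W$ with any affine automorphism of $\Aff$.
In particular, Conjecture~\ref{conj} is false.
\end{theorem}

One might hope that only the density assertion fails.
Our second result shows that the expected map does not exist even on the first chamber.
The standard chamber of $\Stab^0_n(Y)$ belongs to the McKay quiver of $\C^3/\mathbb Z_3$, and $Z$ identifies it with the tube
\begin{equation}\label{eq:tube}
    C=\{z\in\Aff:\im z_j>0\text{ for }j=0,1,2\}.
\end{equation}
Let $m_0\in\cM$ be the origin of quantum cohomology, where the canonical values form an equilateral triangle centred at zero.
One has $W(m_0)=(\ii/3,\ii/3,\ii/3)$, and mirror symmetry matches $m_0$ with the stability condition in the standard chamber having this central charge.
A holomorphic map of surfaces has a \emph{fold} at a point if it has the form $(v_1,v_2)\mapsto(v_1,v_2^2)$ in suitable local coordinates.
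The following summarizes Theorem~\ref{thm:chamber}.

\begin{theorem}\label{thm:B}
There is a path in $\cT$ starting at $m_0$ along which $W$ continues holomorphically, takes values in $C$, and ends with a fold.
Consequently, no comparison map on the standard chamber has $m_0$ in its image.
\end{theorem}

Finally, we consider other categories and other periods.
Let $M$ be the three-dimensional Frobenius manifold obtained by continuing the quantum cohomology of $\PP^2$, and let $M^0$ be the complement of its discriminant.
Exponential periods are the natural candidates for central charges on $D^b(\PP^2)$.
Twisted periods of degree $(N-3)/2$ are the candidates for its $N$-Calabi--Yau completion.
The next statement follows from Theorem~\ref{thm:general}.

\begin{theorem}\label{thm:C}
Let $\mathcal D$ be any triangulated category with a charge lattice of rank three.
Let $\widetilde M$ be a connected covering of $M$ or of $M^0$.
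Suppose that $\Pi\colon\widetilde M\to\C^3$ is given by a basis of exponential periods, or by a basis of twisted periods of a fixed nonzero degree.
Then no connected component of $\Stab(\mathcal D)$ admits a holomorphic map $F$ to $\widetilde M$ with dense image and $\Pi\circ F=Z$.

The same conclusion holds for $W\colon\cM\to\Aff$ and the connected components of $Z^{-1}(\Aff)\subset\Stab(\mathcal D)$.
\end{theorem}

Section~\ref{sec:background} sets up the Frobenius structure, its periods and the stability conditions.
Section~\ref{sec:fold} extends the periods across the boundary of convergence of the potential.
Section~\ref{sec:local} studies the map $W$ and proves Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:general} proves Theorem~\ref{thm:C}, and Section~\ref{sec:outlook} records what remains open.

\medskip
\noindent\textbf{Declaration of AI assistance.}
This article was written by an AI system. Its proofs use no computer calculation.

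\section{Background: quantum cohomology, periods and stability conditions}
\label{sec:background}

We collect here the formulas and the published results used later.
Our sign for the grading operator is that of \cite{XZ}.

\subsection{The Frobenius structure of the projective plane}

Let $t_0,t_1,t_2$ be the flat coordinates dual to $1,H,H^2$.
We write tangent vectors as columns $\xi=(\xi_0,\xi_1,\xi_2)^T$ in the flat frame.
The metric, unit, Euler field and grading operator are
\begin{equation}
\begin{gathered}
    \eta(\xi,\xi')=\xi_0\xi'_2+\xi_1\xi'_1+\xi_2\xi'_0,\qquad e=(1,0,0)^T,\\
    E=t_0\partial_0+3\partial_1-t_2\partial_2,\qquad
    \theta=\operatorname{diag}(1,0,-1).
\end{gathered}
\end{equation}
Let $N_d$ be the number of rational plane curves of degree $d$ through $3d-1$ general points, and put $n_d=N_d/(3d-1)!$.
Then $n_d\ge0$ and $n_1=1/2$.
The potential is \cite{KM}
\begin{equation}
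    \mathcal F=\frac{t_0^2t_2+t_0t_1^2}{2}+\frac{\Phi(X)}{t_2},\qquad
    \Phi(X)=\sum_{d\ge1}n_de^{dX},\qquad e^X=t_2^3e^{t_1}.
\end{equation}
The series converges for $\re X\ll0$, and the associativity equation takes the form
\begin{equation}\label{eq:wdvv}
    \Delta\,\Phi'''=Q,\qquad
    \Delta=27+2\Phi'-3\Phi'',\qquad
    Q=6\Phi-33\Phi'+54\Phi''+(\Phi'')^2;
\end{equation}
see \cite{DI} and \cite[Section~2]{TW}.
Primes on $\Phi$ always denote derivatives in $X$.

The second derivatives of $\Phi/t_2$ with respect to $t_1,t_2$ are
\begin{equation}\label{eq:abc}
    a=\frac{\Phi''}{t_2},\qquad
    b=\frac{3\Phi''-\Phi'}{t_2^2},\qquad
    c=\frac{9\Phi''-9\Phi'+2\Phi}{t_2^3}.
\end{equation}
They are holomorphic at $t_2=0$, and $\Delta=27+3at_2-2bt_2^2$.
Let $B$ be the Hessian of $\mathcal F$ with one index raised by $\eta$.
Then $dB(v)$ is quantum multiplication by $v$, and $A=dB(E)$ is multiplication by $E$.
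Explicitly,
\begin{equation}\label{eq:AB}
    B=t_0\operatorname{Id}+\begin{pmatrix}0&b&c\\ t_1&a&b\\ t_2&t_1&0\end{pmatrix},\qquad
    A=t_0\operatorname{Id}+\begin{pmatrix}0&2b&3c\\ 3&a&2b\\ -t_2&3&0\end{pmatrix}.
\end{equation}
Both matrices are self-adjoint for $\eta$, while $\theta$ is skew-adjoint.
Writing $dt$ for the column $(dt_0,dt_1,dt_2)^T$, we have
\begin{equation}\label{eq:identities}
    dB\,e=dt,\qquad [A,dB]=0,\qquad dA=dB+[\theta,dB].
\end{equation}

Suppose that the eigenvalues $u_0,u_1,u_2$ of $A$ are distinct.
Choose eigenvectors $f_j$ with $\eta(f_j,f_k)=\delta_{jk}$, let $\pi_j$ be the spectral projectors, and put $h_j=\eta(e,f_j)$.
Since $\pi_j$ commutes with $dB$, we have $du_j=\tr(\pi_j\,dA)=\tr(\pi_j\,dB)$.
Hence
\begin{equation}\label{eq:canonical}
    dB=\sum_j\pi_j\,du_j,\qquad dt=\sum_jh_jf_j\,du_j.
\end{equation}
Only the identities \eqref{eq:identities} and the self-adjointness of $A$ were used here.

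At $t=0$ the eigenvalues are $u_j=3\zeta^j$, where $\zeta=e^{2\pi\ii/3}$.
Let $\mathcal C$ be the universal cover of the space of triples of distinct complex numbers.
By a theorem of Dubrovin \cite[Lecture~4]{Du99}, the Frobenius structure continues from $t=0$ to the complement $M$ of a proper analytic subset of $\mathcal C$.
Its canonical coordinates are the $u_j$, and $E=\sum u_j\partial/\partial u_j$.
Let $M^0\subset M$ be the locus where $\det A\ne0$.

Let $\mathcal C^*$ be the universal cover of the space of triples of distinct nonzero complex numbers.
Rescaling lifts to an action of $\C$ on $\mathcal C^*$, and we put $\cT=\mathcal C^*/\C$.
The preimage of $M^0$ in $\mathcal C^*$ has quotient $\cM\subset\cT$.
The point $t=0$ gives the base point $m_0\in\cM$.

\subsection{Twisted and exponential periods}

Fix $\kappa\in\C$ and $\hbar\in\C^*$.
The following two linear systems are integrable \cite{Du96,Du04}:
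\begin{align}
    A\,d\xi&=dB\,(\theta+\kappa)\,\xi\qquad\text{on }M^0,\label{eq:second}\\
    \hbar\,d\xi&=dB\,\xi\qquad\text{on }M.\label{eq:first}
\end{align}
The first is the second structure equation.
The equation studied in \cite{XZ} is the case $\kappa=-1/2$, with spectral variable $x=-t_0$.
For a solution of either system, the form $\eta(\xi,dt)$ is closed.
We call $\xi$ the gradient of any function $p$ with
\begin{equation}\label{eq:gradient}
    dp=\eta(\xi,dt).
\end{equation}

A \emph{twisted period of degree $\kappa$} is a function $p$ whose gradient solves \eqref{eq:second} and which satisfies $Ep=\kappa p$.
An \emph{exponential period} is a function $p=\hbar\,\eta(e,\xi)$ with $\xi$ solving \eqref{eq:first}; its gradient is $\xi$.
For solutions of \eqref{eq:second}, the identities \eqref{eq:identities} give
\begin{equation}
    d\,\eta(Ae,\xi)=\kappa\,\eta(\xi,dt).
\end{equation}
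If $\kappa\ne0$, the twisted periods are therefore the functions $\eta(Ae,\xi)/\kappa$.
If $\kappa=0$, then $\eta(Ae,\xi)$ is constant, and the gradients of twisted periods are the solutions for which this constant is zero.
They form a plane, and the constant functions supply a third period.
In every case the periods form a space of dimension three.
We call twisted periods of degree zero \emph{homogeneous}.
They descend to $\cM$.

\subsection{Stability conditions and the conjecture}
\label{subsec:stab}

Let $\mathcal D$ be a triangulated category with a charge lattice $K(\mathcal D)\to\mathbb Z^3$.
Let $\Stab(\mathcal D)$ be the space of stability conditions with the support property for this lattice.
The central charge $Z\colon\Stab(\mathcal D)\to\C^3$ is a local biholomorphism.
The action of $\mathrm{GL}_2^+(\R)$ on $\C^3=\R^2\otimes\R^3$ lifts to an action of its universal cover on $\Stab(\mathcal D)$.
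See \cite[Theorem~1.2 and Lemma~8.2]{Br07} and \cite{Ba}.

Now let $\mathcal D$ be the derived category of coherent sheaves on $Y$ supported on the zero section.
Its standard heart has three simple objects $S_0,S_1,S_2$.
Their classes form a basis of $K(\mathcal D)$, and their sum is the class of a point.
We use $z_j=Z(S_j)$ as coordinates.

By \cite[Theorem~1.1]{Br06}, the set $\Stab^0(Y)$ is a union of regions indexed by the elements $g$ of an affine braid group.
The stability conditions in one region share a heart of finite length, with three simple objects $S_j(g)$.
The region contains all stability conditions with this heart for which every $\im Z(S_j(g))$ is positive.
We call the normalized ones among these the \emph{chamber} of $g$.
The central charge maps the chamber isomorphically onto
\begin{equation}\label{eq:chambers}
    C(g)=\{z\in\Aff:\im z(S_j(g))>0\text{ for }j=0,1,2\}.
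\end{equation}
For the identity element this is the tube $C$ of \eqref{eq:tube}.

We use two properties of the chambers.
First, membership in $C(g)$ depends only on $\im z$.
Secondly, their union is dense in $\Stab^0_n(Y)$.
Indeed, take a normalized stability condition in the region of $g$.
Since a point has charge $\ii$, some $S_k(g)$ with $\im Z(S_k(g))>0$ occurs in its class with nonzero coefficient.
Move the other two central charges slightly upwards, and adjust $Z(S_k(g))$ to restore the normalization.

The components $W_0,W_1,W_2$ of $W$ form a basis of the homogeneous periods, with $W_0+W_1+W_2=\ii$.
The basis is fixed by its monodromy on the line $t=(-x,0,0)$.
Let $x$ move radially from $0$ towards $3\zeta^j$, encircle that point, and return.
The resulting monodromy is required to be that of the spherical twist in $S_j$.
Thus it fixes $W_j$ and sends $W_k$ to $W_k\pm3W_j$ for $k\ne j$.
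The signs and the order of the labels will play no role.

\section{Construction of the fold}
\label{sec:fold}

The matrices \eqref{eq:AB} contain only two derivatives of the potential.
We show that they extend holomorphically to a branched cover at the boundary of convergence, and that the canonical values remain distinct there.
The periods then extend as well.

\subsection{The boundary of convergence}

Let $X_*$ be the abscissa of convergence of $\Phi$.
For real $X<X_*$, put
\begin{equation}
    r=e^{X/3},\qquad s=\Phi''(X)^{1/3}.
\end{equation}
The following lemma is essentially contained in \cite{Zi,TW}.

\begin{lemma}\label{lem:boundary}
The number $X_*$ is finite, and $\Phi,\Phi',\Phi''$ converge at $X_*$.
We have $\Delta>0$ for $X<X_*$, and $\Delta(X_*)=0$.

Put $s_*=\Phi''(X_*)^{1/3}$.
Then $r,\Phi,\Phi'$ extend to holomorphic functions of $s$ near the segment $[0,s_*]$, and their $s$-derivatives vanish at $s_*$.
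The function $dr/ds$ is positive on $[0,s_*)$ and has a simple zero at $s_*$.
\end{lemma}

\begin{proof}
Since $54d^2-33d+6>0$, we have $Q\ge(\Phi'')^2>0$ for $X<X_*$.
Also $\Phi'''>0$, so \eqref{eq:wdvv} gives $\Delta>0$.
This means that
\[
    \sum_{d\ge1}d(3d-2)\,n_de^{dX}<27.
\]
Hence $X_*$ is finite, and $\Phi,\Phi',\Phi''$ converge there.
If $\Delta(X_*)$ were positive, the equation $\Phi'''=Q/\Delta$ would continue $\Phi$ holomorphically across $X_*$.
Pringsheim's theorem forbids this, because the coefficients $n_d$ are nonnegative.

Use the increasing function $y=\Phi''$ as independent variable.
Then
\begin{equation}
    \frac{d}{dy}(X,\Phi,\Phi')=\frac{\Delta}{Q}\,(1,\Phi',y).
\end{equation}
This system is holomorphic at the limiting values, where $Q>0$.
Its solution therefore extends across $y=s_*^3$.
At that point the three derivatives vanish, so $d\Delta/dy=-3$ and $d^2X/dy^2=-3/Q\ne0$.
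Finally, $s=r(1/2+O(r^3))^{1/3}$ is a holomorphic coordinate near $r=0$.
\end{proof}

Choose a convex complex neighbourhood $I$ of $[0,s_*]$ on which $s_*$ is the only zero of $dr/ds$.
We shall shrink $I$ finitely many times.
Define
\begin{equation}
    \hM=\C^2\times I=\{(t_0,t_1,s)\},\qquad
    t_2=e^{-t_1/3}r(s),\qquad D=\{s=s_*\}.
\end{equation}
The functions \eqref{eq:abc}, and hence $A$ and $B$, are holomorphic on $\hM$.
The identities \eqref{eq:identities} persist by analytic continuation.
Off $D$, the functions $t_0,t_1,t_2$ are local coordinates, so $\hM\setminus D$ is a continuation of quantum cohomology.
In the coordinates $(t_0,t_1,s)$, the Euler field is $E=t_0\partial_{t_0}+3\partial_{t_1}$.

Along $D$, Lemma~\ref{lem:boundary} and \eqref{eq:abc} give $dt(\partial_s)=0$ and
\begin{equation}\label{eq:dsB}
    \partial_sB=\frac{3s_*^2}{t_2^3}
    \begin{pmatrix}0&3t_2&9\\0&t_2^2&3t_2\\0&0&0\end{pmatrix}\ne0.
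\end{equation}

\subsection{The canonical values}

We first work on the real segment $t_0=t_1=0$, $0\le s\le s_*$, where $t_2=r$.
The series for \eqref{eq:abc} show that, on this segment,
\begin{equation}\label{eq:signs}
    0\le a\le2br,\qquad c>0,
\end{equation}
and that $b>0$ for $s>0$.

\begin{lemma}\label{lem:eigenvalue}
On the real segment, $A$ has exactly one eigenvalue $\lambda(s)$ in $[2br/3,\infty)$.
It is simple and positive, and it equals $2br/3$ only for $s=s_*$.
Every eigenvector $\xi$ for $\lambda$ satisfies
\begin{equation}\label{eq:eigenvector}
    \xi_1\ne0,\qquad(\lambda^2+3cr)\,\xi_2=(3\lambda-2br)\,\xi_1.
\end{equation}
\end{lemma}

\begin{proof}
The characteristic polynomial is
\[
    \chi(x)=x^3-ax^2-(12b-3cr)x-(27c+3acr-4b^2r).
\]
Put $x_1=2br/3$.
By \eqref{eq:signs}, $x_1\ge a/3$, so $\chi$ is strictly convex on $[x_1,\infty)$.
Substitution gives
\[
    \chi(x_1)=-\Delta\left(c+\frac{4b^2r}{27}\right).
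\]
For $s<s_*$ this is negative, so $\chi$ has a unique root beyond $x_1$, and the root is simple.
For $s=s_*$ we have $\chi(x_1)=0$ and $a=x_1-9/r$.
It follows that $\chi'(x_1)=x_1^2+3cr>0$, which proves the assertions about $\lambda$.

The first and last rows of $A\xi=\lambda\xi$ are
\[
    2b\xi_1+3c\xi_2=\lambda\xi_0,\qquad -r\xi_0+3\xi_1=\lambda\xi_2.
\]
Eliminating $\xi_0$ gives the equation in \eqref{eq:eigenvector}.
If $\xi_1=0$, that equation gives $\xi_2=0$, and then the first row gives $\xi_0=0$.
\end{proof}

The function $\lambda$ is continuous, since it is bounded and has closed graph.
Being a simple root, it extends holomorphically to $I$.
We have $\lambda(0)=3$.

\begin{proposition}\label{prop:canonical}
The eigenvalues $u_0,u_1,u_2$ of $A$ are distinct on $\hM$ and are local coordinates at every point.
We have $u_0=t_0+e^{t_1/3}\lambda(s)$.
Along $D$, the vector
\begin{equation}
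    w=(3,t_2,0)^T
\end{equation}
satisfies $Aw=u_0w$. In particular, $h_0=0$ on $D$.
\end{proposition}

\begin{proof}
On the real segment, let $\pi_0$ be the projector for the simple eigenvalue $\lambda$.
We claim that $A$ is not scalar on $\ker\pi_0$.
Otherwise $A-\mu$ would have rank one for the real number $\mu=(a-\lambda)/2$.
Two of its minors are $\mu^2+3cr$ and $9+r(a-\mu)$.
The first is positive when $r>0$, and the second is $9$ when $r=0$.
This proves the claim.

The commutant of $A$ consequently has basis $\pi_0,\operatorname{Id},A$.
By \eqref{eq:identities}, we may write
\[
    \partial_sB=\alpha(s)\pi_0+\beta(s)\operatorname{Id}+\gamma(s)A,
\]
with coefficients continuous on $[0,s_*]$.
As long as the other two eigenvalues are distinct, \eqref{eq:canonical} gives
\[
    \partial_s(u_1-u_2)=\gamma(s)\,(u_1-u_2).
\]
They are distinct at $s=0$, so their difference stays bounded away from zero on the whole segment.
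After shrinking $I$, the same holds for $s\in I$.
With $q=e^{t_1/3}$, formula \eqref{eq:AB} gives
\[
    A(t_0,t_1,s)=t_0\operatorname{Id}+q\,q^{\theta}A(0,0,s)\,q^{-\theta}.
\]
Thus the eigenvalues are distinct on $\hM$, and $u_0$ has the stated form.

By \eqref{eq:canonical}, the $u_j$ are local coordinates wherever $dB$ is injective.
A vector in the kernel of $dB$ lies in the kernel of $dt=dB\,e$.
That kernel is zero off $D$ and is spanned by $\partial_s$ on $D$.
Injectivity now follows from \eqref{eq:dsB}.

Finally, $(A-t_0)w=(2bt_2,\,9+at_2,\,0)^T$.
When $\Delta=0$ this equals $(2bt_2/3)w$, and Lemma~\ref{lem:eigenvalue} identifies the eigenvalue of $A$ with $u_0$.
Since $\eta(e,w)=0$, we get $h_0=0$.
\end{proof}

The space $\hM$ is simply connected, so the eigenvalues lift to a local biholomorphism $\hM\to\mathcal C$.
The Frobenius structures on $\hM\setminus D$ and on $M$ agree near $t=0$.
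They therefore agree wherever both are defined, that locus being connected.

\subsection{Periods near the fold}

Let $\hM^0\subset\hM$ be the locus where $\det A\ne0$.
The systems \eqref{eq:second} and \eqref{eq:first} have holomorphic coefficients on $\hM^0$, and they are integrable there by continuity.
Every period thus continues holomorphically along any path in $\hM^0$, including paths that meet $D$.

\begin{proposition}\label{prop:periods}
Let $p$ be a twisted or exponential period on a ball in $\hM^0$ centred at a point of $D$.
Then $\partial_sp=0$ along $D$.
If $p$ vanishes on a nonempty open subset of $D$, then $p=0$.
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:gradient} and $dt(\partial_s)=0$.

For the second, let $\xi$ be the gradient of $p$.
The fields $\partial_{t_0}$ and $E$ are tangent to $D$, and $dt$ sends them to $e$ and $Ae$.
Hence $\xi$ is orthogonal to $e$ and $Ae$ on the given subset.
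The orthogonal complement of these two vectors is $\C w$, so $\xi=\ell w$ there for some function $\ell$.

For a twisted period, evaluate \eqref{eq:second} on $\partial_{t_0}$.
This gives
\[
    (\partial_{t_0}\ell)\,u_0w=\ell\,\bigl(\kappa w+(3,0,0)^T\bigr).
\]
For an exponential period, evaluate \eqref{eq:first} on $E$.
This gives
\[
    \hbar\,(E\ell)\,w+\hbar\,\ell\,(0,-t_2,0)^T=\ell\,u_0w.
\]
Since $t_2\ne0$ on $D$, neither $(3,0,0)^T$ nor $(0,-t_2,0)^T$ is proportional to $w$.
Thus $\ell=0$ in both cases.
A solution of a linear system that vanishes at one point vanishes identically.
So $p$ is constant, and the constant is zero.
\end{proof}

The next observation lets us reach $D$ while keeping chosen real quantities fixed.
It holds equally on the slice $t_1=0$.

\begin{lemma}\label{lem:slide}
Let $g$ be a smooth map from a neighbourhood of $m\in D$ to a real manifold.
Suppose that $g|_D$ is a submersion at $m$.
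Then $m$ has a neighbourhood $\mathcal N$ in which every point is joined to $D$ by a path along which $g$ is constant.
\end{lemma}

\begin{proof}
Since $D=\{s=s_*\}$, the pair $(g,s)$ is a submersion at $m$.
Complete it to a system of real coordinates, and let $\mathcal N$ be a product of balls in these coordinates.
Move $s$ linearly to $s_*$, keeping all other coordinates fixed.
\end{proof}

\section{The period map of the local projective plane}
\label{sec:local}

In this section $\kappa=0$.
We first use the fold to rule out a dense image.
We then compute the periods on the small quantum locus and follow one of them along the discriminant.
This places a fold over the standard chamber.

\subsection{Failure of density}

Let $\Sigma\subset\hM$ be the slice $t_1=0$, with coordinates $x=-t_0$ and $s$.
Write $A_s=A(0,0,s)$, so that $A=A_s-x$ and $u_0=\lambda(s)-x$ on $\Sigma$.
Let $\widetilde\Sigma$ be the universal cover of $\Sigma\cap\hM^0$, based at $(x,s)=(0,0)$.
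The slice is transverse to $E$.
Proposition~\ref{prop:canonical} therefore gives a local biholomorphism
\begin{equation}
    \iota\colon\widetilde\Sigma\longrightarrow\cT,\qquad\iota(0,0)=m_0.
\end{equation}
The map $W\circ\iota$ extends holomorphically to all of $\widetilde\Sigma$.
We denote this extension by $W$ as well, and we write $\widetilde D$ for the preimage of $D$ in $\widetilde\Sigma$.

\begin{lemma}\label{lem:nosection}
The map $W$ has a fold at every point of $\widetilde D$.

Let $\gamma$ be a path in $\widetilde\Sigma$ ending on $\widetilde D$, with $\iota(\gamma(0))\in\cM$ and with $W\circ\gamma$ contained in $C(g)$.
Then $\iota(\gamma(0))$ is not in the image of any comparison map on the chamber of $g$.
\end{lemma}

\begin{proof}
At each point, the gradients of $W_0$ and $W_1$ form a basis of the plane orthogonal to $Ae$.
Pairing with them identifies $\C^3/\C Ae$ with $\C^2$.
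The middle entry of $Ae$ is $3$, so $(1,0,0)^T$ and $(0,0,1)^T$ form a basis of this quotient.
On $\Sigma$ we have $dt=(-dx,0,dr)^T$.
Hence the Jacobian of $W$ is a nowhere vanishing multiple of $dr/ds$.
It has a simple zero along $\widetilde D$, and the kernel $\C\partial_s$ of $dW$ is transverse to $\widetilde D$.
These two conditions characterize a fold.

Suppose that a comparison map $F$ takes the value $\iota(\gamma(0))$ on the chamber.
Put $G=F\circ Z^{-1}\colon C(g)\to\cT$.
Near $W(\gamma(0))$, the map $G$ is a local inverse of the period map.
Thus $G\circ W=\iota$ near $\gamma(0)$.
By the identity theorem, this holds on the connected component of $W^{-1}(C(g))$ containing $\gamma$.
At the end of $\gamma$, the differential of $\iota$ is invertible and that of $W$ is not, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $W$ be given by any basis of homogeneous periods with sum $\ii$.
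There is a nonempty open set $\mathcal U\subset\cM$ that is disjoint from the image of every comparison map on $\Stab^0_n(Y)$.
\end{theorem}

\begin{proof}
Consider $W_0$ and $W_1$ as functions of $x$ on a small disc in $\widetilde D$.
The Euler flow sweeps this disc into an open subset of $D$, and homogeneous periods are constant along the flow.
By Proposition~\ref{prop:periods}, the functions $1,W_0,W_1$ are linearly independent on the disc.
The ratio $\partial_xW_1/\partial_xW_0$ is therefore a nonconstant meromorphic function.
Choose a point $m$ of the disc where its value is finite and not real, and where $\partial_xW_0\ne0$.
At $m$, the map
\[
    (\im W_0,\im W_1)\colon\widetilde D\longrightarrow\R^2
\]
is a local diffeomorphism.
Lemma~\ref{lem:slide} gives a neighbourhood $\mathcal N$ of $m$ in which every point is joined to $\widetilde D$ by a path with $\im W$ constant.
Put $\mathcal U=\iota(\mathcal N)\cap\cM$.
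This set is open and nonempty.

Suppose that the image of a comparison map $F$ meets $\mathcal U$.
The open set $F^{-1}(\mathcal U)$ then meets some chamber, because the chambers are dense.
Choose $\sigma$ in this intersection, lying in the chamber of $g$, and write $F(\sigma)=\iota(m')$ with $m'\in\mathcal N$.
We have $W(m')=Z(\sigma)\in C(g)$.
Join $m'$ to $\widetilde D$ by a path with $\im W$ constant.
By \eqref{eq:chambers}, its image under $W$ stays in $C(g)$.
This contradicts Lemma~\ref{lem:nosection}.
\end{proof}

\subsection{Periods on the small quantum locus}

Let $p$ be a homogeneous period with gradient $\xi$.
On $\Sigma$, equations \eqref{eq:second} and \eqref{eq:gradient} give
\begin{equation}\label{eq:xequation}
    (x-A_s)\,\partial_x\xi=\theta\xi,\qquad\partial_xp=-\xi_2.
\end{equation}
Set $s=0$, so that $a=b=r=0$ and $c=1$, and put $\varpi=\xi_2$.
The condition $\eta(Ae,\xi)=0$ and the first two rows of \eqref{eq:xequation} give
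\begin{equation}\label{eq:reconstruct}
    \xi_1=\frac{x\varpi}{3},\qquad
    \xi_0=\frac{x^2}{9}\,\partial_x(x\varpi)-3\,\partial_x\varpi,
\end{equation}
together with
\begin{equation}\label{eq:PF}
    (x^3-27)\,\partial_x^2\varpi+3x^2\,\partial_x\varpi+x\varpi=0.
\end{equation}
By \eqref{eq:reconstruct}, a homogeneous period is determined by its restriction to $s=0$.
Counting dimensions, these restrictions are exactly the solutions of
\begin{equation}\label{eq:scalar}
    \bigl[(x\partial_x)^3-27\,\partial_x^3\bigr]p=0.
\end{equation}
This is the Picard--Fuchs equation of the mirror of $Y$.
It is the degree zero counterpart of the scalar equation in \cite[Section~4.2]{XZ}.

In the variable $x^3/27$, equation \eqref{eq:PF} is the Gauss equation with parameters $(\frac13,\frac13;\frac23)$.
Its solution holomorphic at $x=3$ is
\begin{equation}
    \varpi_0(x)={}_2F_1\!\left(\frac13,\frac13;1;1-\frac{x^3}{27}\right),
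\end{equation}
and a second solution is $\varpi_0\log(x-3)$ plus a holomorphic function.
The series shows that $\varpi_0>0$ on $[0,3]$.
Gauss's connection formula gives
\begin{equation}\label{eq:connection}
    \varpi_0(x)=\frac{\Gamma(1/3)}{\Gamma(2/3)^2}
    +\frac{\Gamma(-1/3)}{\Gamma(1/3)^2}\,\frac x3+O(x^3).
\end{equation}
Let $V$ be the homogeneous period with
\begin{equation}\label{eq:V}
    V(x,0)=\frac{\int_x^3\varpi_0(v)\,dv}{3\int_0^3\varpi_0(v)\,dv}.
\end{equation}
Then $0<V(x,0)\le1/3$ for $0\le x<3$.

\begin{lemma}\label{lem:real}
For $|x|<3$, we have $W_j(x,0)=\ii\,V(\zeta^{-j}x,0)$.
Along every path from $(0,0)$ in $\Sigma\cap\hM^0$ on which $x$ is real and $0\le s\le s_*$, the period $V$ is real and
\begin{equation}\label{eq:imW}
    \im W=\left(V,\ \frac{1-V}{2},\ \frac{1-V}{2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Near $x=3$, each solution of \eqref{eq:scalar} is a multiple of $V\log(x-3)$ plus a holomorphic function.
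Its variation around $x=3$ is thus a multiple of $V$.
The equation is invariant under $x\mapsto\zeta x$, so variations around $3\zeta^j$ are multiples of $V_j(x)=V(\zeta^{-j}x,0)$.
By the normalization in Subsection~\ref{subsec:stab}, $W_j$ is a multiple of $V_j$.

By \eqref{eq:connection}, the first three Taylor coefficients of $V(x,0)$ at zero are nonzero.
Hence $V_0,V_1,V_2$ are linearly independent.
Their sum solves \eqref{eq:scalar} and has the same $2$-jet at zero as the constant $1$, so it equals $1$.
The condition $\sum W_j=\ii$ now forces $W_j=\ii V_j$.

For real $x$ near zero, $V_0$ is real and $V_2=\overline{V_1}$.
Thus $V$ and $W_1-W_2$ are real there, and \eqref{eq:reconstruct} shows that their gradients are real.
The coefficients of \eqref{eq:second} and \eqref{eq:gradient} are real along the paths in question, so both periods stay real.
Combining this with $W_0=\ii V$ and $W_1+W_2=\ii(1-V)$ gives \eqref{eq:imW}.
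\end{proof}

\subsection{The vanishing period along the discriminant}

The period $V$ plays the role of the normalized local period of \cite[Section~3.2]{XZ}.
We continue it along the component
\[
    L=\{x=\lambda(s)\}\subset\Sigma
\]
of the discriminant.
After shrinking $I$, choose $\varepsilon_0>0$ such that $u_1u_2\ne0$ on the neighbourhood $\Omega=\{|x-\lambda(s)|<\varepsilon_0\}$ of $L$.

\begin{lemma}\label{lem:vanishing}
The branch \eqref{eq:V} of $V$ extends holomorphically to $\Omega$ and vanishes on $L$.
At every point of $L$, its gradient $\xi$ is a nonzero multiple of $f_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:canonical}, the second structure equation is
\[
    d\xi=\sum_j\pi_j\theta\,\xi\,\frac{du_j}{u_j}.
\]
It has a logarithmic pole along $L=\{u_0=0\}$, with residue $\pi_0\theta$.
Since $\theta$ is skew-adjoint, $\eta(f_0,\theta f_0)=0$, so the residue has square zero.

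An integrable logarithmic system with nilpotent residue has a local fundamental matrix $P\,u_0^N$.
Here $P$ is holomorphic and invertible, $N$ is constant, and $PNP^{-1}$ equals the residue on the divisor; see \cite[II.5]{De}.
In our case $N^2=0$.
The variation of the solution $Pu_0^Nv$ around $L$ is therefore $2\pi\ii\,PNv$.
This is holomorphic across $L$.
If it is not identically zero, it vanishes nowhere, and on $L$ it lies in the image of $\pi_0$.

The fundamental group of $\Omega\setminus L$ is generated by a loop around $L$ in the line $s=0$.
By the proof of Lemma~\ref{lem:real}, $V$ is a nonzero variation along this loop.
Its gradient $\xi$ thus has the properties just described, and $V$ extends to the simply connected set $\Omega$.
At points of $L$, formula \eqref{eq:canonical} gives
\[
    dV=\eta(\xi,dt)=h_0\,\eta(\xi,f_0)\,du_0.
\]
So $V$ is constant along $L$, and it is zero at $s=0$.
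\end{proof}

The last formula shows that the slope of $V$ across $L$ is proportional to $h_0$, which vanishes at $s=s_*$.
We need the sign of the next term.

\begin{proposition}\label{prop:positive}
There is $\varepsilon\in(0,\varepsilon_0)$ such that
\begin{equation}
    0<V(x,s)<1\qquad\text{for }0\le s\le s_*,\quad\lambda(s)-\varepsilon\le x<\lambda(s).
\end{equation}
\end{proposition}

\begin{proof}
The gradient $\xi$ is real for $0\le s\le s_*$ and $\lambda(s)-\varepsilon_0<x\le\lambda(s)$.
On the real arc of $L$ it is an eigenvector of $A_s$ for $\lambda$, so $\xi_1\ne0$ by \eqref{eq:eigenvector}.
At $s=0$ we have $\xi_1>0$ by \eqref{eq:reconstruct} and \eqref{eq:V}.
Hence $\xi_1>0$ on the whole arc.
Lemma~\ref{lem:eigenvalue} now gives $\xi_2>0$ on the arc for $s<s_*$.

At its endpoint, $\xi=\ell w$ with $\ell>0$.
Put $\xi'=\partial_x\xi$.
The first and last rows of \eqref{eq:xequation} become
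\[
    \lambda\xi'_0-2b\xi'_1-3c\xi'_2=3\ell,\qquad
    r\xi'_0-3\xi'_1+\lambda\xi'_2=0.
\]
Multiply the first equation by $r$, subtract $\lambda$ times the second, and use $2br=3\lambda$.
We obtain
\begin{equation}
    \partial_x\xi_2=-\frac{3\ell r}{\lambda^2+3cr}<0.
\end{equation}

Near the endpoint, then, $\xi_2$ is nonnegative on $L$ and strictly decreasing in $x$.
On the rest of the arc it is positive.
By compactness, there is $\varepsilon>0$ such that $\xi_2>0$ whenever $0\le s\le s_*$ and $\lambda(s)-\varepsilon\le x<\lambda(s)$.
Lemma~\ref{lem:vanishing} and \eqref{eq:xequation} give
\[
    V(x,s)=\int_x^{\lambda(s)}\xi_2(v,s)\,dv>0.
\]
Decreasing $\varepsilon$ makes this integral less than $1$ throughout.
\end{proof}

\subsection{A branch point in the standard chamber}

We can now join the orbifold point to the fold without leaving the tube $C$.

\begin{theorem}\label{thm:chamber}
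Take $\varepsilon<3$ as in Proposition~\ref{prop:positive}.
Let $\gamma$ be the path in $\widetilde\Sigma$ that first follows
\[
    s=0,\quad 0\le x\le3-\varepsilon,
    \qquad\text{and then}\qquad
    x=\lambda(s)-\varepsilon,\quad0\le s\le s_*.
\]
Then $W\circ\gamma$ starts at $(\ii/3,\ii/3,\ii/3)$ and stays in $C$, and $W$ has a fold at the endpoint.
No comparison map on the standard chamber has $m_0$ in its image.
\end{theorem}

\begin{proof}
Both parts of the path avoid $\det A=0$.
We have $0<V<1$ on the first part by \eqref{eq:V}, and on the second by Proposition~\ref{prop:positive}.
By \eqref{eq:imW}, all three components of $W$ have positive imaginary part.
The initial value is given by Lemma~\ref{lem:real}.
The path ends on $\widetilde D$, so Lemma~\ref{lem:nosection} gives the remaining assertions.
\end{proof}

\begin{remark}
Theorem~\ref{thm:chamber} also excludes every comparison map that respects the symmetry of order three.
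The space $\cT$ is the Teichm\"uller space of the sphere with five punctures.
The cyclic permutation of the canonical values lifts to an isometry with an isolated fixed point at $m_0$.
Teichm\"uller geodesics are unique, so the fixed set is connected and consists of $m_0$ alone.
An equivariant map would have to send the symmetric point of the standard chamber to $m_0$.
\end{remark}

\section{Other categories and other periods}
\label{sec:general}

We now replace the chambers by the orbits of $\mathrm{GL}_2^+(\R)$, which exist in every stability manifold.
To test whether a Frobenius structure extends, we use the function
\begin{equation}
    \phi=-\eta(E,e)\tr A=3t_0t_2+\Phi''.
\end{equation}
Its first expression is intrinsic, so $\phi$ is holomorphic on every continuation of the Frobenius manifold.
It is invariant under $E$, and hence descends to $\cM$.
Along $D$ it satisfies
\begin{equation}\label{eq:dphi}
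    \partial_s\phi=3s_*^2\ne0.
\end{equation}

Fix a ball $\mathcal B\subset\hM^0$ centred at a point of $D$.
Let $\Pi\colon\mathcal B\to\C^3$ be given by a basis of exponential periods, or of twisted periods of degree $\kappa$.
When $\kappa=0$, we assume that $\Pi$ takes values in $\Aff$.

For $z\in\C^3$ with $\re z$ and $\im z$ linearly independent, let $\rho(z)\subset\R^3$ be the plane they span.
The map $\rho$ is a submersion to the Grassmannian of planes in $\R^3$.
Its fibres are the orbits of $\mathrm{GL}_2(\R)$, on which the action is free, and
\begin{equation}\label{eq:kernel}
    \ker d\rho_z=\C z+\C\bar z.
\end{equation}

\begin{lemma}\label{lem:transverse}
There is a point of $D\cap\mathcal B$ at which $\rho\circ\Pi|_D$ is defined and is a submersion.
\end{lemma}

\begin{proof}
By \eqref{eq:kernel}, it suffices to find a point where $\det(\Pi,\overline\Pi,v\Pi)\ne0$ for one of the fields $v=\partial_{t_0},\partial_{t_1}$.
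Suppose there is none.
For either field, the function
\[
    \det\bigl(\Pi(m),\overline{\Pi(m')},v\Pi(m)\bigr),\qquad m,m'\in D\cap\mathcal B,
\]
is holomorphic in $m$, antiholomorphic in $m'$, and zero on the diagonal.
It therefore vanishes identically.
By Proposition~\ref{prop:periods}, the vectors $\Pi(m')$ span $\C^3$.
Hence $\Pi\wedge v\Pi=0$ on $D\cap\mathcal B$ for both fields.
This puts $\Pi(D\cap\mathcal B)$ in a line through the origin, contrary to the spanning property.
\end{proof}

\begin{theorem}\label{thm:general}
There is a nonempty open set $\mathcal N\subset\mathcal B$ with the following property.
Let $\mathcal D$ be any triangulated category with a charge lattice of rank three.
Let $\cS$ be a connected component of $\Stab(\mathcal D)$, or of $Z^{-1}(\Aff)$ when $\kappa=0$.
Let $G$ be a germ of holomorphic map from a point of $\mathcal N$ to $\cS$, with $Z\circ G=\Pi$.
Then no holomorphic function $\psi$ on $\cS$ satisfies $\psi\circ G=\phi$.
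\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:slide} to $\rho\circ\Pi$ at the point supplied by Lemma~\ref{lem:transverse}.
We obtain $\mathcal N$, and a path $\gamma\colon[0,1]\to\mathcal N$ from the base point of $G$ to $D$ along which $\rho\circ\Pi$ is constant.
Thus
\[
    \Pi(\gamma(\tau))=g_\tau\,\Pi(\gamma(0))
\]
for a continuous path $g_\tau$ in $\mathrm{GL}_2^+(\R)$ starting at the identity.
Acting on $G(\gamma(0))$ gives a lift $\sigma_\tau$ of $\Pi\circ\gamma$ to $\Stab(\mathcal D)$.
This lift stays in $\cS$; when $\kappa=0$, its central charges lie in $\Aff$ by construction.

Compose $\Pi$ with the local inverse of $Z$ at $\sigma_\tau$.
This continues $G$ analytically along $\gamma$.
An identity $\psi\circ G=\phi$ would persist along the path.
At $\gamma(1)$, Proposition~\ref{prop:periods} gives $\partial_s\Pi=0$, and hence $\partial_s(\psi\circ G)=0$.
This contradicts \eqref{eq:dphi}.
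\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\mathcal B$ small enough to embed in $\mathcal C$.
The set $\mathcal B\cap M$ is connected and dense in $\mathcal B$.
Choose a component of its preimage in $\widetilde M$.
This component covers $\mathcal B\cap M$, and on it $\Pi$ is the pullback of a basis of periods on $\mathcal B$.
Let $\mathcal N$ be the set given by Theorem~\ref{thm:general} for this basis.

If $F$ has dense image, it takes a value in the chosen component over $\mathcal N\cap M$.
Both $\Pi$ and $Z$ are local biholomorphisms, so $F$ is one too.
Its local inverse $G$ and the function $\psi=\phi\circ F$ contradict Theorem~\ref{thm:general}.

For $W$, lift $\mathcal B$ to $\mathcal C^*$ and argue in the same way.
In this case $G$ is the projection to $\cM$ followed by a local inverse of $F$.
\end{proof}

\section{Conclusions and outlook}
\label{sec:outlook}

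Conjecture~\ref{conj} fails because the second structure equation remains regular at points where the Frobenius structure does not.
At such a point the periods cease to be coordinates, while central charges are coordinates everywhere on a stability manifold.
For $\PP^2$, one of these points lies over the interior of the standard chamber.
In the language of \cite{XZ}, it is a point where $dy$ vanishes at a critical point of $x$, so that the spectral curve is no longer regular.

Our results leave the one-dimensional correspondence of Bayer and Macr\`\i{} intact.
They also leave room for a correspondence in the opposite direction.
On the connected component of $W^{-1}(C)$ containing the base point, $Z^{-1}\circ W$ is a holomorphic map to the standard chamber.
Theorem~\ref{thm:chamber} shows that this map is ramified.
We do not know its image or its number of sheets.
Nor have we excluded comparison maps whose image is not dense and whose restriction to the standard chamber misses $m_0$.

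Finally, formula \eqref{eq:canonical} holds for every semisimple Frobenius manifold, so a zero of any $h_j$ produces ramification of the period maps.
We have proved that such a zero exists only for $\PP^2$.
It is natural to ask whether one exists for every Fano manifold of dimension at least two with semisimple quantum cohomology.

\begin{thebibliography}{99}

\bibitem{Ba}
A.~Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. \textbf{375} (2019), 1597--1613.

\bibitem{BM}
A.~Bayer and E.~Macr\`\i, \emph{The space of stability conditions on the local projective plane}, Duke Math. J. \textbf{160} (2011), 263--322.

\bibitem{Br06}
T.~Bridgeland, \emph{Stability conditions on a non-compact Calabi--Yau threefold}, Comm. Math. Phys. \textbf{266} (2006), 715--733.

\bibitem{Br07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

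\bibitem{Br09}
T.~Bridgeland, \emph{Spaces of stability conditions}, in Algebraic Geometry, Seattle 2005, Proc. Sympos. Pure Math. \textbf{80}, Part~1, Amer. Math. Soc., 2009, 1--21.

\bibitem{BrK}
T.~Bridgeland, \emph{Stability conditions and Kleinian singularities}, Int. Math. Res. Not. (2009), 4142--4157.

\bibitem{BQS}
T.~Bridgeland, Y.~Qiu and T.~Sutherland, \emph{Stability conditions and the $A_2$ quiver}, Adv. Math. \textbf{365} (2020), 107049.

\bibitem{De}
P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. \textbf{163}, Springer, 1970.

\bibitem{DI}
P.~Di Francesco and C.~Itzykson, \emph{Quantum intersection rings}, in The Moduli Space of Curves, Progr. Math. \textbf{129}, Birkh\"auser, 1995, 81--148.

\bibitem{Du96}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, in Integrable Systems and Quantum Groups, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 120--348.

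\bibitem{Du99}
B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in The Painlev\'e Property, Springer, 1999, 287--412.

\bibitem{Du04}
B.~Dubrovin, \emph{On almost duality for Frobenius manifolds}, Amer. Math. Soc. Transl. Ser.~2 \textbf{212} (2004), 75--132.

\bibitem{GTX}
S.~Guo, G.~Tian and T.~Xu, \emph{All-genus large-degree asymptotics for Gromov--Witten invariants of the projective plane}, arXiv:2608.18883.

\bibitem{Gu}
D.~Guzzetti, \emph{The singularity of Kontsevich's solution for $QH^*(\mathbb{CP}^2)$}, Math. Phys. Anal. Geom. \textbf{8} (2005), 41--58.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem{Ik}
A.~Ikeda, \emph{Stability conditions on $\mathrm{CY}_N$ categories associated to $A_n$-quivers and period maps}, Math. Ann. \textbf{367} (2017), 1--49.

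\bibitem{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem{Mi}
T.~Milanov, \emph{The period map for quantum cohomology of $\PP^2$}, Adv. Math. \textbf{351} (2019), 804--869.

\bibitem{Ta}
A.~Takahashi, \emph{Matrix factorizations and representations of quivers I}, arXiv:math/0506347.

\bibitem{TW}
G.~Tian and D.~Wei, \emph{Asymptotics of enumerative invariants in $\mathbb{CP}^2$}, arXiv:1609.06425.

\bibitem{XZ}
D.~Xiong and J.~Zhou, \emph{Spectral curves for semisimple conformal Frobenius manifolds}, arXiv:2610.24985.

\bibitem{Zi}
A.~Zinger, \emph{Some conjectures on the asymptotic behavior of Gromov--Witten invariants}, arXiv:1610.02971.

\end{thebibliography}

\end{document}
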